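# Symmetries of a Verlinde formula in higher rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrera and Salamon found a reflection symmetry in a two-parameter extension of the rank 2 Verlinde formula. We prove that it persists in rank 3 and has no tautological counterpart in any higher rank. Their vanishing theorem is extended to all coprime ranks and degrees, by a relation whose order is shown to be minimal.

## 1. Introduction

Let $\mathcal M$ be the moduli space of stable bundles of rank $r\ge2$ and fixed determinant of degree $-d$, prime to $r$, on a compact Riemann surface $\Sigma$ of genus $g\ge2$. By twisting and dualizing we may assume that $0<d\le r/2$. Let $L$ be the ample generator of $\operatorname{Pic}\mathcal M$. When $r=2$ and $\Sigma$ is hyperelliptic, $\mathcal M$ carries a natural bundle $Q$ of rank $g-1$. Herrera and Salamon [HS, Theorem 3.1] computed the array
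$$V(p,q)=\chi(\mathcal M,\psi^{p-q}Q\otimes L^{q-1}),\tag{1}$$
where $\psi^n$ is an Adams operator. Its diagonal gives the Verlinde numbers, and it satisfies $V(-p,q)=-V(p,q)$. They deduced a vanishing theorem for intersection pairings, and raised the possibility of analogues in higher rank.

Such Euler characteristics can now be evaluated in every rank, by the formula of Witten [Wi] and Jeffrey–Kirwan [JK], or by the index formulae of Teleman–Woodward [TW] and Trapeznikova [Tr]. The papers [ST, Tr] also establish Weyl antisymmetries in a parabolic weight. These do not move the Adams index $p$, and our purpose is to decide when a symmetry in $p$ exists. We rely on the Jeffrey–Kirwan formula, which is converted in §2 into an integral suited to large genus.

In §3 we construct a class $Q\in K(\mathcal M)\otimes\mathbb Q$ of rank $g-1$ for $r=2,3$, compute its array, and show that it is odd in $p$. The case $r=2$ is the theorem of [HS]. We then prove that the phenomenon stops there. For $r\ge4$, consider any class built from the universal bundle by restriction, direct image and $\lambda$-operations, through a formula with coefficients polynomial in $g$. If its array is even or odd in $p$, then it is independent of $p$.

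The identity $V(0,q)=0$, and the vanishing theorem attached to it, do survive for all $(r,d)$. In §4 we obtain them from the $d$-th exterior power of the Picard bundle. We prove that this relation is essentially unique in order $d$, and that none has smaller order.

## 2. Residue formulae

Put $h=g-1$ and $\theta=d/r$. Let $\mathfrak t=\{t\in\mathbb R^r:\sum t_i=0\}$, with its Euclidean product and coordinates $Y_j=t_j-t_{j+1}$. Let $R$ be the ring of symmetric power series on $\mathfrak t$. The letter $I$ denotes a proper non-empty subset of $\{1,\dots,r\}$, and $\nu_I=\sum_{i\in I}\nu_i$.

We identify virtual bundles with their Chern characters and define $\chi$ by Riemann–Roch. Thus $L=e^\alpha$, the operator $\psi^n$ multiplies $H^{2j}$ by $n^j$, and $\xi^*=\psi^{-1}\xi$. Real exponents make sense, and (1) is a polynomial in $p,q$.

Let $\mathbf t_1,\dots,\mathbf t_r$ be the Chern roots of a universal bundle $\mathcal U$ on $\mathcal M\times\Sigma$, less their mean. Each $G\in R$ defines two classes on $\mathcal M$, as in [AB]. One is the restriction of $G(\mathbf t)$ to $\mathcal M\times\{x\}$, again written $G$. The other is $[G]=-\int_\Sigma G(\mathbf t)$, and satisfies $\psi^n[G]=n^{-1}[G(nt)]$.

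Let $U$ and $W$ be $\mathcal U_x$ and the Picard bundle $R^1\pi_*\mathcal U$, each twisted by $(\det\mathcal U_x)^{-1/r}$. Write $B=|t|^2/2$ and $D=\prod_{i\ne j}(1-e^{t_i-t_j})$. Grothendieck–Riemann–Roch gives
$$U=\sum e^{t_i},\quad W=(h+\theta)U+[U],\quad \alpha=r[B],\quad \operatorname{td}\mathcal M=e^\alpha D^{-h}\prod_{i\ne j}(t_i-t_j)^h.\tag{2}$$

With braces denoting fractional parts, set
$$\kappa_s(Y)=\frac{e^{-\{s\theta\}Y}}{1-e^{-Y}},\qquad K(t)=\prod_{j=1}^{r-1}\kappa_j(Y_j).$$
Let $\Lambda=\mathfrak t\cap(\mathbb Z-\theta)^r$, and let $C$ be the cone on which $\nu_1+\dots+\nu_j<0$ for all $j<r$. Let $J$ consist of the $d-1$ positive integers $j<r$ with $\lfloor j\theta\rfloor>\lfloor(j-1)\theta\rfloor$. In terms of $z_i=e^{t_i}$,
$$K=\sum_{\nu\in\Lambda\cap C}e^{\nu\cdot t}=\frac{(z_1\cdots z_r)^{1-\theta}\prod_{j\in J}z_j}{\prod_{j<r}(z_j-z_{j+1})}.\tag{3}$$
The series converges when all $\operatorname{Re}Y_j>0$. Finally, $\operatorname{Res}$ means $\operatorname{Res}_{Y_1=0}\cdots\operatorname{Res}_{Y_{r-1}=0}$.

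**Theorem 2.1** [JK, Theorem 9.12 and Remark 9.13]. *Let $P,G_i\in R$ and $G=kB+\sum\epsilon_iG_i$, with $k\ne0$ and the $\epsilon_i$ nilpotent. If $G''$ is the Hessian on $\mathfrak t$, then*
$$\chi(Pe^{[G]}L^{-1})=r^h\operatorname{Res}\big(P\,(\det G'')^g\,K(\nabla G)\,D^{-h}\big).$$

In [JK] the result is stated for the Atiyah–Bott generators. These are restricted to sums of line bundles, integrated over the Jacobians, and summed over the degrees $-\nu_i-\theta$. The class $[G]$ restricts to $\nu\cdot\nabla G$ plus a 2-form whose exponential has integral $(r\det G'')^g$. Inserting the Todd class gives the form above. An algebraic proof is given in [Bu].

Define the *reduced form* of $\xi=P[G_1]\cdots[G_n]$ by
$$\hat\xi(t,\nu)=P\,\partial_{\epsilon_1}\cdots\partial_{\epsilon_n}\big|_{\epsilon=0}\det\Big(1+\frac1k\sum\epsilon_iG_i''\Big)^g\exp\Big(\sum\epsilon_i\,\nu\cdot\nabla G_i\Big),\tag{4}$$
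and extend linearly. For example, $[G]$ has reduced form $\nu\cdot\nabla G+(g/k)\triangle G$. Theorem 2.1 yields
$$\chi(\xi L^{q-1})=r^hk^{(r-1)g}\operatorname{Res}\big(D^{-h}\,\hat\xi(t,\partial)K(kt)\big),\qquad k=rq.\tag{5}$$
Here the derivatives act on $K$ alone and are then evaluated at $kt$.

A *tautological class* is a polynomial over $\mathbb Q[g]$ in classes $G$ and $[G]$, where each $G$ is a symmetric rational combination of exponentials $e^{\lambda\cdot t}$ with $\lambda$ rational. We regard it as one formula for all genera. Its *order* is its degree in the $[G]$. These classes include $U$, $W$, the tangent bundle, and the direct images of all normalized bundles associated to $\mathcal U$. They are closed under Adams operators and exterior powers.

For a rooted tree $T$ on $\{1,\dots,r\}$, put $K_T=\prod\kappa_{s_i}(t_i-t_{i'})$. The product is over non-root vertices $i$, with $i'$ the parent of $i$ and $s_i$ the size of the branch at $i$. Since $\kappa_{r-s}(-Y)=-\kappa_s(Y)$, moving the root along an edge changes the sign of $K_T$. If $b,c$ are children of $o$, then making $b$ a child of $c$ multiplies $K_T$ by
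$$u=\Big(\frac{z_c}{z_o}\Big)^{e}\,\frac{z_b-z_o}{z_b-z_c},\qquad e=\big\lfloor\{s_b\theta\}+\{s_c\theta\}\big\rfloor.\tag{6}$$
This factor and the one with $b,c$ exchanged add up to 1, which is the trigonometric case of Fay's identity. Repeating until no branching remains gives a relation of Kleiss–Kuijf type [KK].

**Lemma 2.1.** *$K_T=\sum K(t_{\sigma(1)},\dots,t_{\sigma(r)})$, summed over the orderings $\sigma$ in which each vertex precedes its parent.*

Call $F$ *admissible* if $F=\mathcal PK$, where $\mathcal P=\sum_{\lambda\in\mathfrak t}e^{\lambda\cdot t}\pi_\lambda(\partial)$ is a finite sum, the $\pi_\lambda$ are polynomials, and $\mathcal P$ commutes with permutations. Let $\rho\in\mathfrak t$ have $\rho_j-\rho_{j+1}=1$, and put $t^0=2\pi i\rho/r$.

**Proposition 2.1.** *Let $F$ be admissible, $P$ a symmetric polynomial, and $0<k<1$. For large $h$,*
$$\operatorname{Res}\big(PF(kt)D^{-h}\big)=c_r\int_{t^0+\mathfrak t}PF(kt)D^{-h}\,dt,$$
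*where $c_r\ne0$ depends only on $r$.*

*Proof.* For large $h$ the integrand decays exponentially in real directions. Each residue is therefore a difference of integrals along horizontal lines. Up to a constant, the left side is the alternating sum of the integrals over $\operatorname{Im}Y_j=\pm\delta_j$, where $1\gg\delta_1\gg\dots\gg\delta_{r-1}>0$.

In each integral, relabel the variables so that their imaginary parts decrease. The contour can then be moved to $t^0+\mathfrak t$ without meeting a pole. The terms in which $t_r$ receives the label $j$ have sign $(-1)^{r-j}$. Their relabellings are exactly the orderings of Lemma 2.1 for the path $1,2,\dots,r$ rooted at $j$. Hence their signed copies of $K$ sum to $K$, for each of the $r$ values of $j$. ∎

The gradient of $\log D$ has components
$$N_i=\sum_{j\ne i}\frac{z_i+z_j}{z_i-z_j}.\tag{7}$$
It vanishes at $t^0$, where the Hessian is real and positive definite. Since $|\sinh(x+iy)|^2=\sinh^2x+\sin^2y$, the point $t^0$ is the unique minimum of $|D|$ on the contour. Laplace's method therefore applies as $h\to\infty$.

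## 3. Reflection symmetries

Suppose first that $r=2$ or $3$, so that $d=1$. Put $a=r/(r-1)$ and $E=\psi^aU^*$, and choose $E_1\in R$ with $t\cdot\nabla E_1=E-r$. We define
$$Q=g+\psi^a(hU^*-W^*)-\Gamma,\qquad \Gamma=\tfrac12\big([BE_1]-B[E_1]-E_1[B]\big).$$
This class has rank $g-1$.

**Theorem 3.1.** *For $r=2,3$ and every curve $\Sigma$, the array (1) is*
$$V(p,q)=\frac{gp}{q}\,\chi(L^{q-1})-r^h(rq)^{(r-1)g}\operatorname{Res}\frac{F_r}{D^h},$$
*where*
$$F_2=\frac{\sinh pY_1}{2\sinh^2qY_1},$$
$$F_3=\frac{e^{-3pt_3/2}\sinh\frac{3qY_1}2-e^{-3pt_1/2}\sinh\frac{3qY_2}2+e^{-3pt_2/2}\sinh\frac{3q(Y_2-Y_1)}2}{8\sinh^2\frac{3qY_1}2\,\sinh^2\frac{3qY_2}2}.$$
*It satisfies $V(-p,q)=-V(p,q)$. Unless $r=g=2$, it also satisfies $V(p,0)=0$.*

The rank 3 symmetry can be stated using integral virtual bundles only.

**Corollary 3.1.** *Let $r=3$, and let $m$ and $q\ne0$ be integers. The number*
$$\chi(\psi^{3m}W^*\otimes L^{q-1})-\Big(g-1-\frac{2gm}{3q}\Big)\chi(\psi^{3m}U^*\otimes L^{q-1})$$
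*changes sign when $m$ is replaced by $-m-q$.*

For $r=2$, write $Y=Y_1$ and let $\alpha,\ \beta=Y^2,\ \gamma$ be Newstead's classes. By [HS, Theorem 2.1], $[G]=(\alpha/Y+2\gamma/Y^3)\,\partial_YG-(2\gamma/Y^2)\,\partial_Y^2G$. Hence
$$Q=g-\cosh Y+(\alpha/Y+2\gamma/Y^3)\sinh Y-2\gamma/Y^2,$$
which is the character in [HS, Theorem 2.3]. The substitution $w=4\sinh^2(Y/2)$ turns our residue into their formula for $V$.

For the converse we allow a wider family than (1). A *tautological array* is a finite sum
$$V(p,q)=\sum_l(p/q)^l\,\chi(\psi^{p-q}Q_l\otimes L^{q-1})$$
with $l\ge0$ and each $Q_l$ tautological. It is *trivial* if it equals $f(g,p/q)\,\chi(L^{q-1})$ for a polynomial $f$.

**Theorem 3.2.** *A non-trivial tautological array that is even or odd in $p$ for infinitely many $g$ exists if and only if $r\le3$. If $r\ge4$ and the array (1) of a single tautological class is even or odd in $p$ for infinitely many $g$, then it is independent of $p$.*

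Replacing $Q$ by $\psi^cQ$ moves the axis of reflection, so no generality is lost in placing it at $p=0$. The line bundle $L$ is not among the tautological classes. It has to be excluded, since its array $\chi(L^{p-1})$ has a parity by Serre duality alone.

*Proof of Theorem 3.1 and Corollary 3.1.* By (2), $Q=g-E/r+[E]/a-\Gamma$. We have $\triangle E=aE$ and $\hat\Gamma=(g/k)(E-r)$. With $k=rq$, the reduced form of $\psi^{p-q}Q$ is therefore
$$\frac{gp}q-\sum_l\Big(\nu_l+\frac1r\Big)y_l,\qquad y_l=e^{-a(p-q)t_l}.$$
Put $z_l=e^{kt_l}$. By (3), $\nu_l+1/r$ acts as $z_l\,\partial/\partial z_l$ on $z_1\cdots z_r/\prod(z_j-z_{j+1})$. For $r=2,3$ the sum thus produces, respectively,
$$\frac{y_2z_1-y_1z_2}{(z_1-z_2)^2},\qquad\frac{y_3z_2(z_1-z_2)-y_1z_2(z_2-z_3)+y_2(z_2^2-z_1z_3)}{(z_1-z_2)^2(z_2-z_3)^2}.$$
As $\prod z_l=1$, these are $F_2$ and $F_3$, and the formula follows from (5). It shows that $V$ is divisible by $q^{(r-1)h-1}$, which gives the assertion about $V(p,0)$.

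The function $F_2$ is odd in $p$. For $r=3$ the dimension of $\mathcal M$ is even, so Serre duality shows that $V(-p,-q)=V(p,q)$ and that $\chi(L^{q-1})$ is even in $q$. Since $F_3$ is odd in $q$, so is $V$. Hence $V$ is odd in $p$.

By (5), we may replace $\psi^{p-q}\Gamma$ in the array by $\frac{g(p-q)}{rq}(\psi^{p-q}E-r)$. This shows that the array is tautological. It also identifies the number in the corollary with $(gp/q)\chi(L^{q-1})-V(p,q)$, where $p=q+2m$. ∎

To prove Theorem 3.2 we must recover an integrand from its residues. Let $\iota(t)=(-t_r,\dots,-t_1)$. This involution preserves $\rho$, $D$ and $C$, and sends $\Lambda$ to $-\Lambda$. For small $\mu\in\mathfrak t_{\mathbb C}$, let $\Phi(\mu)$ be the value of
$$\mu\cdot(t-t^0)-\log\big(D(t)/D(t^0)\big)$$
at its critical point near $t^0$.

**Lemma 3.1.** *Let $r\ge3$. There is a proper algebraic cone $Z\subset\mathfrak t_{\mathbb C}$ with the following property. If $\mu\notin Z$, $\mu'\cdot\rho=\mu\cdot\rho$, and $\Phi(\tau\mu')=\Phi(\tau\mu)$ for small $\tau$, then $\mu'=\mu$ or $\iota\mu$.*

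*Proof.* Regard (7) as an algebraic map $N$ of the variables $z_i$, taken up to scale. Let $z(\tau)$ be the solution of $N(z)=\tau\mu$ near $e^{t^0}$, and let $\phi(\tau)=\Phi(\tau\mu)$. Then
$$\tau\phi'-\phi=\log\big(D(z(\tau))/D(t^0)\big).$$
So $\phi$ determines the algebraic function $D(z(\tau))$, and with it the finite values of $\tau$ at which some branch has a pole.

At such a pole, the $z_i$ of largest order form a proper subset $I$, and $N_I\to|I|(r-|I|)$. Hence $1/\tau$ is one of the numbers
$$\ell_I(\mu)=\frac{\mu_I}{|I|(r-|I|)}.$$

We claim that for general $\mu$ all these poles occur. The variety $\{(z,\tau,\mu):N(z)=\tau\mu,\ \tau\ne0\}$ is irreducible, being parametrized by $(z,\tau)$. The series $z(\tau)$ embeds its function field in $\mathbb C(\mu)((\tau))$, in which $\mathbb C(\mu)$ is algebraically closed. Its fibre over general $\mu$ is therefore an irreducible curve, and it suffices to find the poles anywhere on this curve.

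Replace $z_j$ by $\epsilon z_j$ for $j\notin I$. The map $N$ extends to $\epsilon=0$, where $D$ has a pole. There it is a translate of the product of the maps (7) for $I$ and its complement, so it dominates the hyperplane $\ell_I=1$. Also $\partial N_I/\partial\epsilon=2\sum_{i\in I,\,j\notin I}z_j/z_i$ is generically non-zero. Thus $N$ is a local isomorphism at a general point of $\epsilon=0$. A general line $\mathbb C\mu$ meets the hyperplane at a general point, and the claim follows.

For general $\mu$ the $\ell_I(\mu)$ are distinct, so the $\ell_I(\mu')$ are a permutation of them. After excluding finitely many proper linear subspaces, we get $\mu'=A\mu$, where $A$ is linear, permutes the forms $\ell_I$, and preserves $\mu\cdot\rho$. The map $A$ is orthogonal because it preserves $\sum\ell_I^2$. It therefore fixes $\rho$ and permutes the longest of the forms, which are $\pm\mu_i/(r-1)$. The only relation among the $\mu_i$ is $\sum\mu_i=0$, so $\pm A$ is a permutation of coordinates. Hence $A=1$ or $\iota$.

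The exceptional set is invariant under scaling, and we take $Z$ to be its Zariski closure. ∎

**Lemma 3.2.** *Let $r\ge3$, and let $F=\sum c(\mu)e^{\mu\cdot t}$ be admissible, with coefficients polynomial in $h$, and expanded by (3). Suppose that for infinitely many $h$ we have $\operatorname{Res}(F(kt)D^{-h})=0$ for all $k\neq0$. Then $c(\mu)+c(\iota\mu)=0$ for $\mu\notin Z$.*

*Proof.* Laplace's method gives an asymptotic expansion
$$\int fD^{-h}\Big/\int D^{-h}\sim(\mathcal L(\partial)f)(t^0),\qquad \mathcal L\in\mathbb C[\mu][[1/h]],$$
with $\mathcal L\circ\iota=\mathcal L$. Take $f=e^{\mu\cdot(t-t^0)}$ and expand instead about the critical point defining $\Phi(\mu/h)$. This gives
$$\mathcal L(\mu)=e^{h\Phi(\mu/h)}A(\mu/h,1/h),$$
where $A$ is a power series with constant term 1.

By Proposition 2.1, each coefficient in $1/h$ of $(\mathcal L(k\partial)F)(kt^0)$ vanishes for $0<k<1$. These coefficients are meromorphic in $k$, so they also vanish when $kt^0=s\rho$ with $s>0$. There the series for $F$ converges, and only finitely many exponents have $\mu\cdot\rho$ above a given bound. Letting $s\to\infty$ separates the values of $\mu\cdot\rho$. For each $b$ we obtain a finite relation
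$$\sum_{\mu\cdot\rho=b}c(\mu)\mathcal L(k\mu)=0.$$

Put $\epsilon=1/h$ and $\tau=k\epsilon$, and group the terms according to the series $\phi(\tau)=\Phi(\tau\mu)$. A group with non-zero sum contributes $\epsilon^{n_i}A_ie^{\phi_i/\epsilon}$, where $A_i\in\mathbb C[[\tau,\epsilon]]$ is not divisible by $\epsilon$. Take the Wronskian of these sums with respect to $k$. After removing the exponentials and the powers $\epsilon^{n_i}$, it is
$$\prod A_i\prod_{i<j}(\phi_j'-\phi_i')\not\equiv0\pmod\epsilon.$$
They are therefore linearly independent, so every group sums to zero. Lemma 3.1 completes the proof. ∎

*Proof of Theorem 3.2.* For $r\le3$ and small $q>0$, Proposition 2.1 shows that
$$\frac{gp}q-\frac{V(p,q)}{\chi(L^{q-1})}\longrightarrow\frac{F_r(t^0)}{K(rqt^0)}\qquad(g\to\infty).$$
The limit is not polynomial in $p$, so the arrays of Theorem 3.1 are non-trivial.

Now let $r\ge4$ and $V(-p,q)=\varepsilon V(p,q)$ for infinitely many $g$. Write $p/q=2m+1$. By (4) and (5),
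$$V=r^hk^{(r-1)g}\operatorname{Res}\big(H_m(kt)D^{-h}\big),\qquad H_m=\sum_\lambda e^{m\lambda\cdot t}\pi_\lambda(m,\partial)K,$$
with $\lambda$ rational and $\pi_\lambda\in\mathbb Q[g,m,\nu]$. Fix a transcendental real $m$ and apply Lemma 3.2 to $H_m-\varepsilon H_{-m-1}$. For rational $\nu,\lambda$, its coefficients are
$$c(\nu+m\lambda)=\pi_\lambda(m,\nu)\,1_{\Lambda\cap C}(\nu)-\varepsilon\,\pi_{-\lambda}(-m-1,\nu-\lambda)\,1_{\Lambda\cap C}(\nu-\lambda).$$
The sets $\Lambda$ and $\iota\Lambda=-\Lambda$ are disjoint. For $\nu\in\Lambda$ with $\nu+m\lambda\notin Z$, the lemma therefore reads
$$\pi_\lambda(m,\nu)\,1_C(\nu)=\pi'(\nu)\,1_C(\nu-\lambda),\tag{8}$$
where $\pi'$ is a polynomial, equal to zero unless $\Lambda-\lambda=\pm\Lambda$.

Suppose that $\pi_\lambda\ne0$. The points of $\Lambda$ in both cones are Zariski dense, so $\pi'=\pi_\lambda$ and $\Lambda-\lambda=\pm\Lambda$. In particular all differences $\lambda_i-\lambda_j$ are integers. Let $\delta_{ij}$ be the degree of $\pi_\lambda$ in the direction $e_i-e_j$ of $\nu$. We shall bound it from both sides.

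Let $I=\{1,\dots,s\}$, and let $b\in\mathbb Z-|I|\theta$ lie between $0$ and $\lambda_I$. On the hyperplane $\nu_I=b$, the points of $\Lambda$ in exactly one of $C$ and $C+\lambda$ are Zariski dense. The translate of this hyperplane by $m\lambda$ misses the origin, so it is not contained in the cone $Z$. By (8), $\nu_I-b$ divides $\pi_\lambda$. By symmetry this holds for every $I$.

The number of such $b$ is $|n_I|$, where
$$n_I=\lfloor\lambda_I+|I|\theta\rfloor-\lfloor|I|\theta\rfloor=\lambda_I+\{|I|\theta\}-\{\pm|I|\theta\}.$$
The sets containing $i$ but not $j$ fall into $2^{r-3}$ pairs $I,I'$ with $I\cap I'=\{i\}$ and $|I|+|I'|=r$. Each pair has $n_I+n_{I'}=\lambda_i-\lambda_j$. All the resulting linear factors are distinct, so
$$\delta_{ij}\ge2^{r-3}|\lambda_i-\lambda_j|.\tag{9}$$

On the other hand, $\nu$ enters (4) only through the expressions $\nu\cdot\nabla G$, and $(\partial_i-\partial_j)G$ vanishes on $t_i=t_j$. Hence the coefficient of $s^n$ in
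$$\sum_\lambda e^{\lambda\cdot t}\pi_\lambda\big(m,\nu+s(e_i-e_j)\big)$$
vanishes to order $n$ on that hyperplane. By independence of characters, the same is true of the part of the sum along any line parallel to $e_i-e_j$.

Choose $\lambda$ of maximal length with $\pi_\lambda\ne0$. The exponents on its line lie between $\lambda$ and its reflection and differ by integer multiples of $e_i-e_j$. There are thus at most $|\lambda_i-\lambda_j|+1$ of them. By the Vandermonde determinant, a non-zero sum of at most $n$ exponentials cannot vanish to order $n$. Therefore
$$\delta_{ij}\le|\lambda_i-\lambda_j|.\tag{10}$$

For $r\ge4$, (9) and (10) force $\lambda=0$ and $\delta_{ij}=0$ for all $i,j$. The reduced form is then a polynomial in $g$ and $m$ alone, so $V$ is trivial.

Finally, suppose that $V$ comes from one class $Q$. Each $G''(0)$ is a scalar. Let $\Psi(X)$ be the polynomial obtained from $Q$ by $G\mapsto G(0)$ and $[G]\mapsto G''(0)X$. In the reduced form of $\psi^nQ$, replace $(t,\nu)$ by $(\epsilon t,\nu/\epsilon)$ and let $\epsilon\to0$. The limit is $(1+\frac nk\partial_X)^{(r-1)g}\Psi$, evaluated at $X=n\,\nu\cdot t$. It is independent of $\nu$, so $\Psi$ is constant. Thus $V=\operatorname{rk}(Q)\,\chi(L^{q-1})$. ∎

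## 4. Vanishing relations

Following [HS], call a class *saturated* if its product with every element of $R$ integrates to zero. By (2), $\xi e^\alpha$ is saturated exactly when $\chi(\xi P)=0$ for all $P\in R$. Applying $\psi^q$ to $\xi e^\alpha$ then shows that the array of $\xi^*$ satisfies $V(0,q)=0$.

In this section, reduced forms are taken with $k=r$. Define tautological classes $\Xi_j$ of order $j$ by
$$\sum_js^j\,\Xi_j=\Big(1+\frac sr\,\psi^rU^*\Big)^{-g}\sum_js^j\,{\textstyle\bigwedge^j}(\psi^rW^*).$$

**Theorem 4.1.** *The class $\Xi_je^\alpha$ is saturated for every $j\ge d$. Moreover, for $P\in R$, the number $\chi(\Xi_{d-1}P)$ equals $\chi(P)$ computed on the moduli space with $d=1$.*

*Proof.* Let $v'(y)=\log(1+se^{-ry})$, $G=\sum v(t_i)$ and $z_i=e^{rt_i}$. By (2), the sum of exterior powers is $e^{[G]}\prod(1+s/z_i)^{h+\theta}$. A diagonal quadratic form with entries $b_i$ has determinant $\frac1r\prod b_i\sum b_i^{-1}$ on $\mathfrak t$. Consequently
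$$\det(1+G''/r)=\Big(1+\frac sr\psi^rU^*\Big)\prod(1+s/z_i)^{-1},$$
and so
$$\sum s^j\,\hat\Xi_j=\prod(1+s/z_i)^{\nu_i+\theta-1}.\tag{11}$$
By (3), this operator sends $K$ to $\prod_{j\in J}(z_j+s)\big/\prod(z_j-z_{j+1})$. That is a polynomial of degree $d-1$ in $s$, whose leading coefficient is the function $K$ for $d=1$. Now apply (5). ∎

For $r=2$, the classes $\Xi_1$ and $Q^*$ have the same reduced form, and we recover [HS, Proposition 4.1(a)]. The two assertions of Theorem 4.1 are related to the vanishing theorem of Earl and Kirwan [EK] and to the degree independence in top Chern degree of Lim, Moreira and Pi [LMP].

If $\hat\xi=0$, then $\xi e^\alpha$ is saturated merely by integration over the Jacobians. Apart from such classes, Theorem 4.1 accounts for every relation of order at most $d$.

**Theorem 4.2.** *Let $\xi$ be a tautological class of order at most $d$, with $\xi e^\alpha$ saturated for infinitely many $g$. Then $\hat\xi=c\,\hat\Xi_d$ for some $c\in R[g]$. In particular, $\hat\xi=0$ if the order is less than $d$.*

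*Proof.* Put $\mathcal P=\hat\xi(t/r,\partial)$ and $F=\mathcal PK$. Rescaling $t$ multiplies $D$ by a unit of $R$. For the given genera, therefore, $\operatorname{Res}(PF(t/2)D^{-n})=0$ for all $P\in R$ and $n<g$. For fixed $P$ and $n$ this residue is polynomial in $g$, so it vanishes for all $g$ and $n$.

If $F\ne0$, choose a symmetric polynomial $P$ whose lowest Taylor term at $t^0$ is the complex conjugate of that of $F(t/2)$. This is possible because the coordinates of $t^0$ are distinct. Proposition 2.1 and Laplace's method then give a non-zero residue for large $n$. Hence $F=0$, and by Lemma 2.1, $\mathcal P$ annihilates every $K_T$.

Work at a general point, with $z_i=e^{t_i}$, and put $\ell(\nu)=\sum\nu_i/z_i$. We make the following claim.

> If an operator of order at most $d$ annihilates every $K_T$, then its symbol $\sigma$ of degree $d$ is a multiple of $\ell^d$.

The claim excludes non-zero annihilators of order less than $d$. For $r=2$ this is immediate. For $r\ge3$, compose with a power of $\partial_1-\partial_2$ and note that $\ell$ is not proportional to $\nu_1-\nu_2$. By (11), $\hat\Xi_d$ has symbol $\ell^d/d!$, so $\hat\xi=c\,\hat\Xi_d$ for some function $c$.

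Both symbols are polynomials over $R[g]$ in the independent forms $\sum_it_i^j\nu_i$, $0<j<r$. The coefficient of $t\cdot\nu$ in $\ell$ is a unit of $R$. Comparing coefficients of $(t\cdot\nu)^d$ shows that $c\in R[g]$.

It remains to prove the claim. It is trivial for $r=2$, so assume $2d<r$. Regard $\sigma$ as a symmetric multilinear form. If the operator annihilates $K_T\prod_{l\in S}u_l$ for every $S\subset\{1,\dots,d\}$, then its iterated commutator with the $u_l$ gives
$$\sigma(\nabla u_1,\dots,\nabla u_d)=0.\tag{12}$$

A *hinge* of $T$ is a pair of edges $ob,oc$. Call it *light* or *heavy* according as $e=0$ or $1$ in (6), with $T$ rooted at $o$. Its removal leaves three components, and the three numbers $\{s\theta\}$, for their sizes $s$, sum to 1 or 2. So any two of them may be used to compute $e$.

For a heavy hinge, $\ell(\nabla u)\ne0$. For a light hinge, $\nabla u$ spans the line of vectors in $\ker\ell$ supported on $\Delta=\{o,b,c\}$. Let $\nu_\Delta$ be a generator of that line. Moves (6) on edge-disjoint hinges are independent, so (12) applies to them.

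We show by descending induction on $n=d,\dots,1$ that $\sigma$ vanishes when $n$ of its arguments lie in $\ker\ell$. The case $n=1$ is the claim. By the inductive hypothesis, for $\nu^i\in\ker\ell$ we have
$$\sigma(\nu^1,\dots,\nu^n,\mu^1,\dots,\mu^{d-n})=\sigma_0(\nu^1,\dots,\nu^n)\prod\ell(\mu^j)$$
for a multilinear form $\sigma_0$.

It suffices to prove that $\sigma_0(\nu_{\Delta_1},\dots,\nu_{\Delta_n})=0$ whenever each triple after the first meets the union of its predecessors in one vertex. Indeed, the $\nu_{\{1,2,c\}}$ form a basis of $\ker\ell$. Any $n$ of them are supported respectively on sets $S_1\subset\dots\subset S_n$ with $|S_i|=2i+1$. If $S_i=S_{i-1}\cup\{b,c\}$, then the $\nu_{\{o,b,c\}}$ with $o\in S_{i-1}$ span the part of $\ker\ell$ supported on $S_i$.

Given such triples, we build a tree in which they are light hinges. Write $\Delta_1=\{o,b,c\}$. For $i\ge2$, make the two new vertices of $\Delta_i$ children of its old vertex. This gives three trees, rooted at $o,b,c$. Let $n_v$ be the number of triples in the branch at $v$, and let $w_v$ be $\theta$ times the size of that branch.

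Working towards the roots, attach new leaves to each original vertex $v$ until $\{w_v\}<\frac12$. Then $\lfloor w_v\rfloor\le n_v$. To see this, note that by induction $w_v\le n_v+\theta$ before leaves are added at $v$. If any are needed then $w_v<n_v$, and since $\theta<\frac12$ we stop on passing the next integer. Now add the edges $ob,oc$. All $n$ triples are light hinges.

If $n=d$, omit the addition of leaves at $o$. Then $w_o+w_b+w_c<d+\theta$, so at most $r$ vertices have been used. Attach the rest to $o$ and apply (12).

If $n<d$, then $w=w_o+w_b+w_c<n+\frac12<d$. Arrange the remaining vertices in a path $v_1,\dots,v_m$, with $v_m$ joined to $o$. The hinges centred at $v_j$, for $j\in J$ and $j\le m$, are heavy and edge-disjoint. There are $\lfloor d-w\rfloor$ of them. If $w<n$, this supplies the $d-n$ heavy hinges needed in (12).

Otherwise $n<w<n+\frac12$, and one more is needed. Here $\{m\theta\}>\frac12$, so $m\notin J$ and the edge $ov_m$ is unused. Also $\{w_o\}+\{w_b\}+\{w_c\}>1$, so the hinge $ov_m,ob$ is heavy. After $v_m$ is moved from $o$ to $b$, the hinge $ob,oc$ is still present. It is still light because $\{w_o\}+\{w_c\}<1$, and the other hinges are unaffected. Performing this move first, we again obtain (12). In each case $\sigma_0$ vanishes, as required. ∎

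Relations of order greater than $d$ are not classified here. The first step of the proof does show that they are exactly the tautological classes whose reduced forms annihilate $K$.
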